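\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OBL}{\textnormal{\textsc{OBL}}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Online Fair Division with Submodular Valuations:\\
A Sharp Threshold at Half of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximin share (MMS) fairness when indivisible goods arrive one at a time and \(n\) agents have monotone submodular valuations. Assignments are final, and nothing is known about future goods. An additive loss is unavoidable in this model, and we measure it in multiples of an agent's best single good. Independent sampling secures a constant fraction of the MMS for all agents at a loss of \(O(\log n)\) goods. We determine when this logarithmic loss can be removed.

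Against a non-adaptive adversary, we give a randomized algorithm that, with probability \(1-n^{-c}\), gives every agent \(\frac12-\eps\) of her MMS at a loss of \(O(c/\eps)\) goods, however long the input is. The guarantee extends to arbitrary entitlements and the AnyPrice share. The factor \(\frac12\) is optimal: every larger constant factor costs \(\Omega(\log n)\) goods, even for matroid rank valuations. The same algorithm matches this lower bound for every factor below \(1-\frac1e\). Thus the optimal loss jumps from \(O(1)\) to \(\Theta(\log n)\) at \(\frac12\). For XOS valuations, in contrast, no factor better than \(O(\log n/n)\) is possible, even at a loss of \(\log^2 n\) goods.
\end{abstract}

\section{Introduction}

A share-based fairness notion promises each agent a value that depends only on her valuation and her entitlement. The best-known example is the \emph{maximin share} \cite{Budish}, the value she can secure by splitting the goods into \(n\) bundles and keeping the worst one. Offline, a constant fraction of this share can be guaranteed for submodular and XOS valuations \cite{BK,Ghodsi,BUF}. In \emph{online fair division} \cite{AAGW}, each good must be assigned before the next one is seen, and much less is known about these classes.

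We consider the online model without predictions. A non-adaptive adversary fixes the goods and the valuations, and the algorithm can evaluate only sets of goods that have already arrived. A purely multiplicative guarantee is impossible here, so we allow an agent to fall short by \(\kappa\) times the value of her best good. We ask that all agents be satisfied together with high probability.

For additive valuations, constant \(\kappa\) is within reach. Independent uniform allocation achieves a \(\Theta(1/\log n)\) approximation to proportionality up to one good (PROP1) with high probability \cite{Choo}. Chen and Long \cite{CL} recently raised this factor to \(\frac{3-\sqrt5}{2}-o(1)\). Their argument groups goods of similar value, so it needs each good to have a value of its own. Under a submodular valuation, what a good is worth depends on the random bundle that the agent already holds.

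For submodular valuations, the best guarantee we know of comes from independent sampling. Standard estimates \cite{CCPV,CVZ} give every factor below \(1-\frac1e\) with \(\kappa=O(\log n)\), the logarithm paying for the unluckiest agent. This leaves a basic question. Can an online algorithm give all submodular agents a constant fraction of their shares at a loss of only constantly many goods, and if so, which fraction? We show that it can, and that the optimal fraction is \(\frac12\).

\subsection{Our Contributions}

\paragraph{Half of the share at constant loss.}
We present the \emph{Ordered Barrier Lottery} (\(\OBL\)). It uses \(O(n)\) value queries per good and needs only the entitlements in advance. With equal entitlements, and with probability at least \(1-n^{-c}\), it gives every agent
\[
 v_i(A_i)\ge\Bigl(\frac12-\eps\Bigr)\MMS_i-O\Bigl(\frac c\eps\Bigr)\max_g v_i(g).
\]
The bound does not depend on the number of goods. In particular, every agent reaches a constant fraction of her MMS after adding one good. Theorem~\ref{thm:main} proves the guarantee for arbitrary entitlements, against a benchmark that dominates the AnyPrice share. If the largest values are known in advance, a deterministic variant achieves the same factor against an adaptive adversary (Proposition~\ref{prop:det}).

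\paragraph{A sharp threshold.}
For every constant \(\alpha>\frac12\), every online algorithm loses \(\Omega(\log n)\) goods (Theorem~\ref{thm:half}). This holds with unlimited computation, and even if the number of goods and the largest values are known. Together with Corollary~\ref{cor:mms}, it gives the following bounds on the least loss \(\kappa\) at which the factor \(\alpha\) can be achieved with high probability:
\[
 \kappa=
 \begin{cases}
 O(1),&\alpha<\frac12,\\
 O(\sqrt{\log n}),&\alpha=\frac12,\\
 \Theta(\log n),&\frac12<\alpha<1-\frac1e.
 \end{cases}
\]
All three upper bounds are attained by \(\OBL\).

\paragraph{Limitations for XOS valuations.}
For identical XOS valuations, no online algorithm achieves a factor better than \(O(\log n/n)\) at a loss of \(\log^2 n\) goods (Theorem~\ref{thm:xos}). This is tight up to a factor of \(O(\log n)\). Submodular and XOS valuations both admit constant factors offline, but online they are separated by a nearly linear gap.

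\paragraph{Paper organization.}
Section~\ref{sec:model} defines the shares and the guarantees. Section~\ref{sec:alg} describes and analyzes \(\OBL\). Section~\ref{sec:lower} contains the two impossibility results.

\subsection{Related Work}

\paragraph{Goods arriving online.}
Aleksandrov et al.\ \cite{AAGW} and Benad\`e et al.\ \cite{BKPP} studied early models with additive valuations. Zhou, Bai, and Wu \cite{ZBW} considered the MMS when total values are known. Choo et al.\ \cite{Choo} analyzed independent allocation, and gave a potential-based deterministic algorithm for PROP1 with predictions of the largest values. Neoh and Teh \cite{NT} ruled out every deterministic approximation to proportionality up to any fixed number of goods in the absence of predictions. The closest work to ours is that of Chen and Long \cite{CL}. Like them, we consider the agents in a fixed order, and we combine a deterministic certificate with a moment bound. We use none of their lemmas.

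\paragraph{Shares beyond additive valuations.}
Constant offline approximations to the MMS are due to Barman and Krishnamurthy \cite{BK} and Ghodsi et al.\ \cite{Ghodsi}. Babaioff, Ezra, and Feige \cite{BEF} introduced the AnyPrice share for unequal entitlements, and Ben Uziahu and Feige \cite{BUF} approximated it for submodular valuations. A separate line of work lets the agents arrive online while the goods are known \cite{KMS,CHKMS}.

\paragraph{Techniques.}
We pass from marginal values to the factor \(\frac12\) as in the classical analysis of greedy allocation \cite{FNW,LLN}. Potentials that blow up at a barrier are familiar from Batson, Spielman, and Srivastava \cite{BSS}. Our tail bound uses symmetric polynomials in the manner of Schmidt, Siegel, and Srinivasan \cite{SSS}. The XOS instance adapts the online coloring lower bound of Halld\'orsson and Szegedy \cite{HS}.

\section{Model and Fairness Guarantees}\label{sec:model}

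\subsection{Model and shares}

Agents \(1,\ldots,n\) have positive entitlements summing to one. We index them so that \(b_1\le\cdots\le b_n\). Goods \(g_1,\ldots,g_m\) arrive in this order. Let \(M_t=\{g_1,\ldots,g_t\}\) and \(M=M_m\). Each valuation \(v_i\) is monotone with \(v_i(\emptyset)=0\), and we write
\[
 v_i(g\mid X)=v_i(X\cup\{g\})-v_i(X),\qquad
 \nu_i=\max_{g\in M}v_i(\{g\}).
\]
A valuation is \emph{submodular} if \(v_i(g\mid X)\ge v_i(g\mid X')\) whenever \(X\subseteq X'\). It is \emph{XOS} if it is a maximum of nonnegative additive functions. Valuations are submodular except in Section~\ref{sec:xos}.

In round \(t\), the algorithm may query the valuations on subsets of \(M_t\), and must then assign \(g_t\) permanently. It does not know \(m\). The input is fixed before the algorithm draws its random bits. We denote the final bundles by \(A_1,\ldots,A_n\).

For equal entitlements, the maximin share is
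\[
 \MMS_i=\max_{(P_1,\ldots,P_n)}\min_k v_i(P_k),
\]
where the maximum is over partitions of \(M\). Our positive results use the larger benchmark
\[
 S_i=\max\bigl\{\E[v_i(P)]:P\subseteq M\text{ is random and }
       \Prb(g\in P)\le b_i\text{ for all }g\bigr\}.
\]
This is the concave closure of \(v_i\) at the point \((b_i,\ldots,b_i)\). Choosing a uniform part of a maximin partition shows that \(S_i\ge\MMS_i\) when \(b_i=1/n\). The AnyPrice share \cite{BEF} is defined by the same program with \(\E[v_i(P)]\) replaced by the least value in the support, so it is also at most \(S_i\).

\subsection{Guarantees with an additive loss}

An allocation is \((\alpha,\kappa)\)-\emph{MMS} if
\[
 v_i(A_i)\ge\alpha\,\MMS_i-\kappa\nu_i\qquad\text{for every agent }i.
\]
We call \(\kappa\) the \emph{loss}. Some loss is necessary. Present \(n\) goods worth one to everybody, or, with equal probability, present \(n-1\) such goods followed by an arbitrarily long list of goods chosen as follows. In the second case, one good is worthless to all but a hidden agent, who values it highly, and the rest of the list is chosen to punish whoever stays empty. Arguments of this kind are standard \cite{ZBW,NT}, and Theorem~\ref{thm:half} below gives the quantitative statement that we need.

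A constant loss implies a constant factor up to one good. By monotonicity, an \((\alpha,\kappa)\)-MMS allocation satisfies
\begin{equation}\label{eq:onegood}
 \max_g v_i(A_i\cup\{g\})\ge\max\{v_i(A_i),\nu_i\}
 \ge\frac{v_i(A_i)+\kappa\nu_i}{1+\kappa}
 \ge\frac{\alpha}{1+\kappa}\,\MMS_i .
\end{equation}
Conversely, adding \(\kappa\) goods raises a submodular or XOS value by at most \(\kappa\nu_i\). Our impossibility results therefore also apply when an agent may add any \(\kappa\) goods to her bundle.

\section{Share Guarantees for Submodular Valuations}\label{sec:alg}

\subsection{The Ordered Barrier Lottery}

\paragraph{High-level idea.}
Most goods are assigned by a plain lottery in proportion to the entitlements. Each agent records a \emph{deficit}: the marginal value that this lottery owed her, less the marginal value that she received. An \(\eps\) fraction of the probability is held in reserve. An agent's request on the reserve grows without bound as her deficit approaches a barrier, so the barrier is never crossed.

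Occasionally the requests exceed the reserve. We then serve the agents in increasing order of entitlement, and the others leave their deficits unchanged in that round. On a long input such rounds do occur, and marginal values depend on the same randomness that causes them. The analysis handles this by charging skipped rounds to weights that are fixed in advance and sum to the agent's share.

\paragraph{Formal description.}
Fix \(\eps\in(0,\frac12)\) and an integer \(q\ge1\), and set
\[
 C=3q+2,\qquad K=\frac{8C}{\eps},\qquad \beta_i=(1-\eps)b_i .
\]
Let \(\nu_i^t=\max_{s\le t}v_i(\{g_s\})\). This quantity depends only on the input. Let \(D_i^t\) be the deficit after round \(t\), with \(D_i^0=0\). In round \(t\), the \emph{gap} and the \emph{pressure} of agent \(i\) are
\begin{equation}\label{eq:pressure}
 u_i^t=K-\frac{\max\{D_i^{t-1},0\}}{\nu_i^t},\qquad
 Y_i^t=\frac{K}{u_i^t},
\end{equation}
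with \(u_i^t=K\) if \(\nu_i^t=0\). Lemma~\ref{lem:certificate} shows that gaps are always positive.

\begin{algorithm}[ht]
\caption{Ordered Barrier Lottery \(\OBL(\eps,q)\)}
\begin{algorithmic}[1]
\For{each arriving good \(g_t\)}
 \State For every \(i\), let \(\mu_i^t\) be the marginal value of \(g_t\) to her current bundle.
 \State Compute the pressures \(Y_i^t\) from \eqref{eq:pressure}.
 \State Call agent \(i\) \emph{active} if \(\sum_{j\le i}b_jY_j^t\le4\).
 \State Toss a fresh coin with heads probability \(1-\eps\).
 \If{heads}
  \State Draw a label \(I_t\), equal to \(i\) with probability \(b_i\).
 \Else
  \State Draw \(I_t=i\) with probability \(b_iY_i^t/4\) for each active \(i\); otherwise set \(I_t=\bot\).
 \EndIf
 \State Assign \(g_t\) to \(I_t\), or to agent \(1\) if \(I_t=\bot\).
 \State For active \(i\), set \(D_i^t=D_i^{t-1}+(\beta_i-\ind\{I_t=i\})\mu_i^t\).
 \State For inactive \(i\), set \(D_i^t=D_i^{t-1}\).
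\EndFor
\end{algorithmic}
\end{algorithm}

The active agents form a prefix of the order, so the probabilities in the second branch sum to at most one. An active agent has \(b_iY_i^t\le4\). Hence her gap, and her conditional probability \(\pi_i^t\) of being the label, satisfy
\begin{equation}\label{eq:active}
 u_i^t\ge\frac{Kb_i}{4}\ge2\beta_i,\qquad
 \pi_i^t=\beta_i+\frac{2Cb_i}{u_i^t}\ge\beta_i\Bigl(1+\frac{2C}{u_i^t}\Bigr).
\end{equation}

The first branch ignores the state, so \(\OBL\) keeps the guarantee of independent sampling. We use two published facts about a monotone submodular \(v\) with \(v(\emptyset)=0\) and a set \(B\) that contains the goods independently. First, \(\E[v(B)]\) is at least \(1-\frac1e\) times the concave closure of \(v\) at the marginals of \(B\) \cite{CCPV}. Second, if all singleton values are at most \(\nu\), then \(\Prb(v(B)\le(1-x)\E[v(B)])\le\exp(-x^2\E[v(B)]/(2\nu))\) for \(x\in(0,1)\) \cite{CVZ}.

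\begin{proposition}[Sampling guarantee]\label{prop:sampling}
For every agent \(i\) and all \(\eta,p\in(0,1)\), with probability at least \(1-p\),
\[
 v_i(A_i)\ge(1-\eta)(1-\eps)\Bigl(1-\frac1e\Bigr)S_i-\frac{\ln(1/p)}{2\eta}\,\nu_i .
\]
\end{proposition}

\begin{proof}
Let \(B\subseteq A_i\) consist of the goods that \(i\) receives on heads. It contains each good independently with probability \(\beta_i\). Replace the random bundle defining \(S_i\) by \(\emptyset\) with probability \(\eps\). The first fact then gives \(z:=\E[v_i(B)]\ge(1-\eps)(1-\frac1e)S_i\). By the second fact, with probability at least \(1-p\),
\[
 v_i(B)\ge z-\sqrt{2z\nu_i\ln(1/p)}\ge(1-\eta)z-\frac{\nu_i\ln(1/p)}{2\eta}.\qedhere
\]
\end{proof}

\subsection{The Main Share Guarantee}

The proof has a deterministic part and a probabilistic part. The first shows that an agent is paid for all her active rounds, up to the barrier. The second shows that she is unlikely to be inactive in any given round. Let \(T_i\) be the set of rounds in which \(i\) is active.

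\begin{lemma}[Deterministic certificate]\label{lem:certificate}
In every execution, all gaps are positive, and
\[
 \beta_i\sum_{t\in T_i}\mu_i^t\le v_i(A_i)+K\nu_i .
\]
\end{lemma}

\begin{proof}
Submodularity gives \(0\le\mu_i^t\le\nu_i^t\). In particular, the deficit stays zero while \(\nu_i^t=0\). We claim that \(D_i^t<K\nu_i^t\) whenever \(\nu_i^t>0\). Since \(\nu_i^t\) is nondecreasing, the claim for earlier rounds makes \(u_i^t\) positive, and it persists through an inactive round. In an active round, \eqref{eq:active} gives
\[
 D_i^t\le(K-u_i^t+\beta_i)\nu_i^t<K\nu_i^t .
\]
This proves the claim, and hence \(D_i^m\le K\nu_i\).

The marginal values of the goods that \(i\) receives sum to \(v_i(A_i)\). Therefore
\[
 \beta_i\sum_{t\in T_i}\mu_i^t
 =D_i^m+\sum_{t\in T_i}\ind\{I_t=i\}\mu_i^t
 \le K\nu_i+v_i(A_i).\qedhere
\]
\end{proof}

To bound the pressures, we first show that the request in \eqref{eq:active} keeps a negative power of the gap from growing in expectation.

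\begin{lemma}[One-round barrier inequality]\label{lem:step}
Let \(C\ge1\), \(\beta\in(0,1]\), \(u\ge2\beta\), and \(\beta(1+2C/u)\le\pi\le1\). For every \(a\in[0,1]\),
\[
 (1-\pi)(u-\beta a)^{-C}+\pi(u-\beta a+a)^{-C}\le u^{-C}.
\]
\end{lemma}

\begin{proof}
The left side is convex in \(a\) and equals the right side at \(a=0\). It therefore suffices to treat \(a=1\). Put \(s=u-\beta\ge u/2\), so that \(\pi\ge\beta(1+C/s)\). After multiplication by \(s^C\), the inequality becomes
\[
 \pi\bigl(1-(1+1/s)^{-C}\bigr)\ge1-(1+\beta/s)^{-C}.
\]
Since \((1+1/s)^C\ge1+C/s\), the left side is at least
\[
 \beta(1+C/s)\cdot\frac{C/s}{1+C/s}=\frac{C\beta}{s}.
\]
The right side is at most \(C\beta/s\), because \((1+x)^{-C}\ge1-Cx\) for \(x\ge0\).
\end{proof}

The pressures of different agents are dependent. However, only one agent is the label in each round, and this is enough for a product bound.

\begin{lemma}[Joint pressure bound]\label{lem:joint}
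For every round \(t\), set of agents \(J\), and \(y\ge1\),
\[
 \Prb\bigl(Y_j^t>y\text{ for all }j\in J\bigr)\le y^{-C|J|}.
\]
\end{lemma}

\begin{proof}
An agent with \(\nu_j^t=0\) has pressure one, so assume that \(\nu_j^t>0\) for all \(j\in J\). We measure all earlier deficits on the fixed scale of round \(t\). For \(0\le s<t\), put
\[
 \hat u_j^s=K-\frac{D_j^s}{\nu_j^t}>0,\qquad
 W_j^s=\Bigl(\frac{K}{\hat u_j^s}\Bigr)^C .
\]
Thus \(W_j^0=1\). Fix a round \(1\le s<t\) and condition on the history before it.

\emph{One agent.}
Suppose that \(j\) is active. Since \(\nu_j^s\le\nu_j^t\), we have \(\hat u_j^{s-1}\ge u_j^s\). Hence \eqref{eq:active} remains true with \(\hat u_j^{s-1}\) in place of \(u_j^s\) in its two lower bounds. With \(a=\mu_j^s/\nu_j^t\in[0,1]\), the update reads
\[
 \hat u_j^s=\hat u_j^{s-1}-\beta_ja+a\,\ind\{I_s=j\}.
\]
We can therefore write \(W_j^s=Q_j(1-c_j\ind\{I_s=j\})\), where \(Q_j>0\) and \(c_j\in[0,1]\) are determined by the history. Lemma~\ref{lem:step} gives
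\begin{equation}\label{eq:single}
 Q_j(1-c_j\pi_j^s)\le W_j^{s-1}.
\end{equation}
For an inactive agent, the same statements hold with \(Q_j=W_j^{s-1}\) and \(c_j=0\).

\emph{Several agents.}
The events \(\{I_s=j\}\) are disjoint. Conditionally on the history,
\[
 \E\Bigl[\prod_{j\in J}W_j^s\Bigr]
 =\Bigl(1-\sum_{j\in J}c_j\pi_j^s\Bigr)\prod_{j\in J}Q_j
 \le\prod_{j\in J}Q_j(1-c_j\pi_j^s)
 \le\prod_{j\in J}W_j^{s-1},
\]
where the last step is \eqref{eq:single}. Consequently \(\E[\prod_{j\in J}W_j^{t-1}]\le1\).

If \(Y_j^t>y\ge1\), then \(D_j^{t-1}>0\), and so \(W_j^{t-1}=(Y_j^t)^C>y^C\). Markov's inequality completes the proof.
\end{proof}

The order of the agents enters in the next lemma. Agent \(i\) can be displaced only by agents whose entitlements are no larger than hers. Displacing her thus takes either many high pressures or one very high pressure.

\begin{lemma}[Inactive rounds are rare]\label{lem:inactive}
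For every agent \(i\) and round \(t\),
\[
 \Prb(t\notin T_i)\le2\,(b_i/2)^q .
\]
\end{lemma}

\begin{proof}
Write \(b=b_i\) and \(Y_j=Y_j^t\). For each integer \(\ell\ge1\), let
\[
 J_\ell=\{j\le i:Y_j>2^\ell\},\qquad F_\ell=\sum_{j\in J_\ell}b_j .
\]
Since \(Y_j\le2+\sum_{\ell\ge1}2^\ell\ind\{Y_j>2^\ell\}\), we have
\[
 \sum_{j\le i}b_jY_j\le2+\sum_{\ell\ge1}2^\ell F_\ell .
\]
If \(i\) is inactive, it follows that \(F_\ell>2\cdot4^{-\ell}\) for some \(\ell\).

Fix \(\ell\) and set \(r=\lceil4^{-\ell}/b\rceil\). Let \(Z\) be the sum of \(b_{j_1}\cdots b_{j_r}\) over all ordered tuples of \(r\) distinct members of \(J_\ell\). Lemma~\ref{lem:joint} and \(\sum_jb_j=1\) give \(\E[Z]\le2^{-C\ell r}\). Every member of \(J_\ell\) has entitlement at most \(b\), and \((r-1)b<4^{-\ell}\). On the event \(F_\ell>2\cdot4^{-\ell}\), choosing the members one at a time therefore gives
\[
 Z\ge\prod_{k=0}^{r-1}(F_\ell-kb)\ge4^{-\ell r}.
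\]
By Markov's inequality, this event has probability at most \(2^{-(C-2)\ell r}=2^{-3q\ell r}\).

Put \(\lambda=\log_2(1/b)\). Then \(r-1\ge\log_2r\ge\lambda-2\ell\), so \(\ell r\ge\ell+r-1\ge\lambda-\ell\). Adding \(2\ell r\ge2\ell\) yields \(3\ell r\ge\lambda+\ell\). Hence
\[
 \Prb(t\notin T_i)\le\sum_{\ell\ge1}2^{-q(\lambda+\ell)}
 =\frac{b^q}{2^q-1}\le2\,(b/2)^q.\qedhere
\]
\end{proof}

A union bound over rounds would introduce a dependence on \(m\). We avoid it by bounding the marginal value of a benchmark good in two different ways, according to whether its round is active.

\begin{theorem}[Half of the share at constant loss]\label{thm:main}
For every fixed input with submodular valuations and every agent \(i\), the output of \(\OBL(\eps,q)\) satisfies
\[
 \Prb\left(v_i(A_i)\ge\Bigl(\frac12-\eps\Bigr)S_i-\frac{4(3q+2)}{\eps}\,\nu_i\right)
 \ge1-\frac2\eps\Bigl(\frac{b_i}2\Bigr)^q .
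\]
In particular, for arbitrary entitlements and \(q=\lceil\log_2(2/(\eps\delta))\rceil\), the inequality holds for all agents together with probability at least \(1-\delta\).
\end{theorem}

\begin{proof}
We may assume that \(S_i>0\). Let \(P\) be a random bundle attaining \(S_i\), independent of the algorithm, and define
\[
 w_t=\E_P\bigl[\ind\{g_t\in P\}\,v_i(g_t\mid P\cap M_{t-1})\bigr].
\]
These weights are nonnegative and depend only on the input. They sum to \(S_i\) by telescoping.

Fix an execution. For every value of \(P\),
\[
 v_i(P)\le v_i(A_i\cup P)
 =v_i(A_i)+\sum_t\ind\{g_t\in P\}\,v_i\bigl(g_t\mid A_i\cup(P\cap M_{t-1})\bigr).
\]
By submodularity, the marginal value in the sum is at most \(\mu_i^t\), and it is also at most \(v_i(g_t\mid P\cap M_{t-1})\). Use the first bound for \(t\in T_i\) and the second for \(t\notin T_i\). Averaging over \(P\) gives
\begin{equation}\label{eq:split}
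 S_i\le v_i(A_i)+b_i\sum_{t\in T_i}\mu_i^t+\sum_{t\notin T_i}w_t .
\end{equation}

By Lemma~\ref{lem:inactive}, the last sum has expectation at most \(2(b_i/2)^qS_i\). It is therefore at most \(\eps S_i\), except with probability \(\frac2\eps(b_i/2)^q\). In that case, \eqref{eq:split} and Lemma~\ref{lem:certificate} give
\[
 (1-\eps)S_i\le v_i(A_i)+\frac{v_i(A_i)+K\nu_i}{1-\eps}.
\]
Thus \((1-\eps)^2S_i\le2v_i(A_i)+K\nu_i\). The first assertion follows from \((1-\eps)^2\ge1-2\eps\) and \(K/2=4(3q+2)/\eps\). The second follows from a union bound, since \(\sum_ib_i^q\le1\).
\end{proof}

With equal entitlements, a constant \(q\) already gives a polynomially small failure probability.

\begin{corollary}[Maximin share guarantees]\label{cor:mms}
Fix an integer \(c\ge1\) and a constant \(0<\alpha<1-\frac1e\). For equal entitlements and all sufficiently large \(n\), a suitable choice of \(\eps\) makes the output of \(\OBL(\eps,c+2)\) an \((\alpha,\kappa)\)-MMS allocation with probability at least \(1-n^{-c}\), where
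\begin{enumerate}
\item[(a)] \(\kappa=4(3c+8)/(\frac12-\alpha)\) if \(\alpha<\frac12\);
\item[(b)] \(\kappa=O(\sqrt{\log n})\) if \(\alpha=\frac12\);
\item[(c)] \(\kappa=O(\log n)\) if \(\alpha>\frac12\).
\end{enumerate}
\end{corollary}

\begin{proof}
If \(n\ge1/\eps\), the total failure probability in Theorem~\ref{thm:main} is \((2n)^{-c-1}/\eps\le n^{-c}/2\). Taking \(\eps=\frac12-\alpha\) proves (a). For (c), apply Proposition~\ref{prop:sampling} with small constants \(\eps,\eta\) and with \(p=n^{-c-1}/2\).

For (b), take \(\eps=1/\sqrt{\ln n}\), \(\eta=1/10\), and the same \(p\). With probability at least \(1-n^{-c}\), both the theorem and the proposition apply to every agent. For large \(n\), the proposition gives \(v_i(A_i)\ge0.54\,S_i-5\nu_i\ln(1/p)\). This is at least \(S_i/2\) if \(S_i\ge125\,\nu_i\ln(1/p)\). Otherwise \(\eps S_i=O(\nu_i\sqrt{\log n})\), and the theorem gives the claim.
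\end{proof}

By \eqref{eq:onegood}, part (a) also gives a constant-factor approximation to the MMS up to one good.

\subsection{A Deterministic Variant with Known Maximum Values}

When the scale of each valuation is known, a single potential replaces both the randomness and the inactive rounds.

\begin{proposition}\label{prop:det}
Suppose that positive bounds \(\bar\nu_i\ge\nu_i\) are given in advance. For every \(\eps\in(0,1)\), a deterministic online algorithm guarantees
\[
 v_i(A_i)\ge\frac{1-\eps}2\,S_i-\frac{\bar\nu_i}\eps
\]
to every agent, even against an adaptive adversary.
\end{proposition}

\begin{proof}
Set \(K=2/\eps\) and \(\beta_i=(1-\eps)b_i\), and update the deficits as in \(\OBL\), with all agents always active. Let \(u_i=K-D_i/\bar\nu_i\) and \(\Phi=\sum_ib_iK/u_i\). Give each good to a recipient that minimizes the new value of \(\Phi\).

We show that all \(u_i\) remain positive and \(\Phi\le1\). This holds initially. Whenever it holds, \(u_i\ge Kb_i\ge2\beta_i\), so every choice of recipient keeps all \(u_i\) positive. Moreover,
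\[
 \sum_i\beta_i\Bigl(1+\frac2{u_i}\Bigr)=(1-\eps)(1+\eps\Phi)\le1 .
\]
Hence some lottery selects each agent \(i\) with probability at least \(\beta_i(1+2/u_i)\). By Lemma~\ref{lem:step} with \(C=1\), this lottery does not increase \(\Phi\) in expectation. The best recipient therefore does not increase it either.

At the end \(D_i<K\bar\nu_i\), so \(\beta_i\sum_t\mu_i^t\le v_i(A_i)+K\bar\nu_i\). Inequality \eqref{eq:split}, now without inactive rounds, yields \((1-\eps)S_i\le2v_i(A_i)+K\bar\nu_i\).
\end{proof}

\section{Limitations for Online Share Guarantees}\label{sec:lower}

Throughout this section, entitlements are equal and \(\nu_i=1\) for all \(i\). The number of goods depends only on \(n\) and the target factor, so it may be announced. Each proof draws an input at random, independently of the algorithm, and bounds the success probability of every deterministic rule. Averaging over the algorithm's random bits and then over the inputs produces one fixed hard input, as in Yao's principle \cite{Yao}.

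\subsection{The Factor One Half Is Optimal}

In the following instance, the late goods duplicate a few of the early goods. A maximin partition avoids the duplicated goods, while some unlucky agent holds nothing else.

\begin{theorem}[Logarithmic loss above one half]\label{thm:half}
Fix \(\gamma\in(0,\frac12]\), and let
\[
 h=\lceil2/\gamma\rceil,\qquad T=\left\lfloor\frac{\ln n}{2\ln(eh)}\right\rfloor .
\]
For all sufficiently large \(n\), every randomized online algorithm has a fixed input on which, for every \(\kappa<\gamma T-1\),
\[
 \Prb\bigl(\text{the output is }(\tfrac12+\gamma,\kappa)\text{-MMS}\bigr)
 \le\exp\Bigl(-\frac{\sqrt n}{T+1}\Bigr).
\]
The valuations in this input are rank functions of partition matroids.
\end{theorem}

\begin{proof}
Each agent gives every good a type in \(\{1,\ldots,hT\}\), and values a set by the number of distinct types in it. The \emph{early} goods arrive first. There are \(\lfloor n/h\rfloor\) of each type, and all agents agree on their types. They are followed by \(nT\) \emph{late} goods. Independently for each agent \(i\), draw a uniform set \(Z_i\) of \(T\) types. For agent \(i\), the late goods consist of \(n\) goods of each type in \(Z_i\). Values of sets of early goods do not depend on the sets \(Z_i\).

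\emph{The shares.}
Fix \(i\). Put one late good of each type in \(Z_i\) into each of \(n\) bundles. List the \((h-1)T\lfloor n/h\rfloor\) early goods of the other types, type by type, and deal them to the bundles cyclically. No bundle receives a type twice. For \(n\ge h^2\), this gives
\[
 \MMS_i\ge T+T\Bigl(1-\frac1h\Bigr)\Bigl(1-\frac hn\Bigr)-1
 \ge(2-\gamma)T-1 .
\]
Since \(\gamma\le\frac12\), it follows that \((\frac12+\gamma)\MMS_i\ge(1+\gamma)T-1\). An agent whose value is at most \(T\) therefore violates the guarantee for every \(\kappa<\gamma T-1\).

\emph{An unlucky agent.}
Fix a deterministic rule. Its allocation of the early goods is independent of the sets \(Z_i\). There are at most \(nT\) early goods, so at most \(nT/(T+1)\) agents receive more than \(T\) of them. Thus at least \(n/(T+1)\) agents receive at most \(T\).

For each such agent \(i\), all her early types lie in \(Z_i\) with probability at least
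\[
 \binom{hT}{T}^{-1}\ge(eh)^{-T}\ge n^{-1/2}.
\]
If this happens, her final value is at most \(T\), even if she receives every late good. These events are independent across agents. The probability that none of them occurs is at most \((1-n^{-1/2})^{n/(T+1)}\le\exp(-\sqrt n/(T+1))\).
\end{proof}

\subsection{XOS Impossibility}\label{sec:xos}

For XOS valuations, the input can conceal which bundle of the maximin partition a good belongs to until the good has been assigned.

\begin{theorem}[XOS valuations]\label{thm:xos}
Every randomized online algorithm has a fixed input with identical XOS valuations such that \(\MMS_i\ge\frac12n\ln n\) and, with probability \(1-o(1)\), some agent receives value \(O(\log^2n)\). Hence an \((\alpha,\log^2n)\)-MMS guarantee with constant success probability requires \(\alpha=O(\log n/n)\).
\end{theorem}

\begin{proof}
Let \(B=n\lceil\ln n\rceil\) and \(m=nB\), so that \(m\le n^3\). Independently for each \(t\le m\), draw a uniform class \(c_t\in\{1,\ldots,n\}\). Then draw a set \(\sigma_t\) of classes that contains \(c_t\) and contains each other class independently with probability \(\frac12\). Given \(\sigma_t\), the class \(c_t\) is uniform on \(\sigma_t\).

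Call a set of goods \emph{compatible} if \(c_s\in\sigma_t\) for all its members \(g_s,g_t\) with \(s<t\). Every agent values a set by the size of its largest compatible subset. This valuation is XOS, with one additive function for each compatible set. Its restriction to \(M_t\) is determined by \(\sigma_t\) and the pairs \((c_s,\sigma_s)\) for \(s<t\). We may give the algorithm all of this information before it assigns \(g_t\).

Fix a deterministic rule, and let \(r=\lceil6\log_2n\rceil\) and \(k=\lceil12\ln n\rceil\). With probability \(1-o(1)\), the following three statements hold.

\emph{Every class has at least \(B/2\) goods, and every \(\sigma_t\) has at least \(n/4\) members.}
This follows from Chernoff bounds and a union bound. Each class is compatible, so \(\MMS_i\ge B/2\).

\emph{Every set of \(r\) classes is contained in fewer than \(r\) of the sets \(\sigma_t\).}
A fixed set of \(r\) classes lies in \(\sigma_t\) with probability at most \(2^{1-r}\), independently over \(t\). The failure probability is therefore at most \((nm2^{1-r})^r\le(2/n^2)^r\).

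\emph{Among the first \(B\) goods assigned to any agent, fewer than \(k\) belong to any one class.}
Fix an agent and a class. Let \(X\) count those of her first \(B\) goods that have this class and satisfy \(|\sigma_t|\ge n/4\). Given everything known when a good is assigned, it is counted with probability at most \(4/n\). Hence
\[
 \E[2^X]\le(1+4/n)^B\le e^4n^4,\qquad
 \Prb(X\ge k)\le2^{-k}e^4n^4\le e^4n^{-4}.
\]
A union bound over the \(n^2\) pairs, together with the first statement, proves the third.

Now take an agent who receives at most \(B\) goods, and any compatible subset of her bundle. Scan this subset in arrival order until \(r\) distinct classes have appeared or the subset ends. By the third statement, at most \(rk\) goods are scanned. Every later member \(g_t\) has all \(r\) classes in \(\sigma_t\), so there are fewer than \(r\) such members. Her value is thus at most \(rk+r=O(\log^2n)\).
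\end{proof}

The bound is nearly tight. An XOS valuation dominates a nonnegative additive function that agrees with it on \(M\). A Chernoff bound for this function shows that independent uniform allocation gives every agent at least \(v_i(M)/(2n)-O(\log n)\,\nu_i\) with high probability. Since \(v_i(M)\ge\MMS_i\), the resulting allocation is \((\frac1{2n},O(\log n))\)-MMS.

\section{Conclusion}

For submodular valuations, online share guarantees have a threshold at one half. Every smaller constant fraction of the maximin share can be given to all agents at a loss of constantly many goods, without predictions and for inputs of any length. Every larger constant fraction costs logarithmically many goods, and this cost suffices for all fractions below \(1-\frac1e\). For XOS valuations, the best factor at a loss of \(\log^2n\) goods is \(1/n\) up to a logarithmic term.

Three questions remain open. At the factor \(\frac12\) itself, we do not know whether the loss \(O(\sqrt{\log n})\) can be made constant. We also do not know whether an online algorithm with unlimited computation can exceed \(1-\frac1e\) at a loss that depends only on \(n\). Finally, the constant that \eqref{eq:onegood} gives for the MMS up to one good is small, and its optimal value is unknown.

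\begin{thebibliography}{99}\small

\bibitem{AAGW} M. Aleksandrov, H. Aziz, S. Gaspers, and T. Walsh. Online fair division: Analysing a food bank problem. In \emph{IJCAI}, 2015.

\bibitem{BEF} M. Babaioff, T. Ezra, and U. Feige. Fair-share allocations for agents with arbitrary entitlements. In \emph{EC}, 2021.

\bibitem{BK} S. Barman and S. K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.

\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 2012.

\bibitem{BUF} G. Ben Uziahu and U. Feige. On fair allocation of indivisible goods to submodular agents. Preprint, 2023.

\bibitem{BKPP} G. Benad\`e, A. M. Kazachkov, A. D. Procaccia, and C.-A. Psomas. How to make envy vanish over time. In \emph{EC}, 2018.

\bibitem{Budish} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

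\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al, and J. Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}, 2007.

\bibitem{CHKMS} S. Chawla, Z. Huang, P. Kulkarni, R. Mehta, and P. Shahkar. Single-or-sample: Online fair allocation for combinatorial agents. arXiv:2609.32286, 2026.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak, and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.

\bibitem{CL} T. Chen and J. Long. Randomized online fair division: High-probability and expected realized fairness. arXiv preprint, September 2026.

\bibitem{Choo} D. Choo et al. Approximate proportionality in online fair division. arXiv preprint, 2025.

\bibitem{FNW} M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Mathematical Programming Study}, 1978.

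\bibitem{Ghodsi} M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Improvements and generalizations. In \emph{EC}, 2018.

\bibitem{HS} M. M. Halld\'orsson and M. Szegedy. Lower bounds for on-line graph coloring. \emph{Theoretical Computer Science}, 1994.

\bibitem{KMS} P. Kulkarni, R. Mehta, and P. Shahkar. Online fair division: Towards ex-post constant MMS guarantees. In \emph{EC}, 2025.

\bibitem{LLN} B. Lehmann, D. Lehmann, and N. Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 2006.

\bibitem{NT} T. Y. Neoh and N. Teh. Preprint on online fair division, 2026; see Theorem~3.1 there, as cited in \cite{CL}.

\bibitem{SSS} J. P. Schmidt, A. Siegel, and A. Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM Journal on Discrete Mathematics}, 1995.

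\bibitem{Yao} A. C.-C. Yao. Probabilistic computations: Toward a unified measure of complexity. In \emph{FOCS}, 1977.

\bibitem{ZBW} S. Zhou, R. Bai, and X. Wu. Multi-agent online scheduling: MMS allocations for indivisible items. In \emph{ICML}, 2023.

\end{thebibliography}
\end{document}
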